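\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bN}{{\bf N}}
\newcommand{\bK}{{\bf K}}
\newcommand{\bL}{{\bf L}}
\newcommand{\bQ}{{\bf Q}}
\newcommand{\bR}{{\bf R}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bD}{{\bf D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Syn}{{\rm Syn}}
\newcommand{\Fix}{{\rm Fix}\,}
\newcommand{\ev}{{\rm ev}}

\title{Hidden symmetry and synchrony in networks with interchangeable inputs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The graph of a network dynamical system can force some of its cells to evolve in synchrony. Nijholt, Rink and Sanders showed that, if no cell has interchangeable inputs, this robust synchrony is due to the symmetries of a lift of the network. They conjectured that the restriction on the inputs is unnecessary. This paper proves that every network has a finite lift in which each robust synchrony space of the network is a fixed point space of symmetries. The theorem of Nijholt, Rink and Sanders also accounts for the synchronies of the lift itself. We extend this stronger statement to a class of networks that includes all those without interchangeable inputs on feedback loops. We also show that it is false in general: there is a network of eight identical cells of which every finite lift has a robust synchrony that symmetry does not force.
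\end{abstract}

\section{Introduction}
Symmetry and network structure are two different reasons for a dynamical system to have invariant subspaces. In an equivariant system these are the fixed point spaces of the symmetries. In a network they are the ``robust synchrony spaces'', which Golubitsky, Stewart, Pivato and T\"or\"ok \cite{GST,SGP} described by means of balanced partitions, and DeVille and Lerman \cite{DL} by means of graph fibrations \cite{BV}. The automorphism group of a network does not in general account for its robust synchronies \cite{AS}.

Nijholt, Rink and Sanders \cite{NRS}, building on \cite{RS}, found that the situation improves if one passes to a lift of the network and admits noninvertible self-fibrations as symmetries. Let us call a network {\it saturated} if each of its robust synchrony spaces is invariant under all smooth maps that commute with these symmetries. Theorem 1.1 of \cite{NRS} says that a network without interchangeable inputs has a saturated lift, its ``fundamental network''. If there are several types of cells, the lift is a finite family of networks and the symmetries form a semigroupoid. In Remark 7.10 of \cite{NRS} it is conjectured that hidden symmetry explains robust synchrony in networks with interchangeable inputs too.

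The journal version \cite{NRS2} obtains a lift with self-fibrations for every network, but its statement on synchrony still excludes interchangeable inputs. So does later work on fundamental networks, such as \cite{GNR,CM}. For general networks, Nijholt, Rink and Schwenker \cite{quiver} encode synchrony in a quiver whose vertices are the quotient networks. A quotient need not admit any fibration back to the network, so this does not produce a lift.

The conjecture can be read as a statement about the synchronies of the given network, or about all synchronies of the lift. We decide both versions. In the following theorem, an arrow colour is {\it recurrent} if some arrow of that colour lies on a directed cycle. Precise formulations follow in Theorems \ref{thmA}, \ref{thmB} and \ref{thmC}.

\begin{theorem}\label{main}\mbox{}
\begin{itemize}
\item[i)] Every network $\bN$ has a finite lift in which each robust synchrony space of $\bN$ is the common fixed point space of two symmetries. It is therefore invariant for every equivariant dynamical system on the lift.
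\item[ii)] Assume that $\bN$ has a subnetwork, with cells of every colour, in which interchangeable inputs of a recurrent colour always have the same source. Then $\bN$ has a finite saturated lift.
\item[iii)] There is a strongly connected network of eight identical cells that has no finite saturated lift. This remains so if one allows a finite family of lifts with a semigroupoid of symmetries.
\end{itemize}
\end{theorem}
Part {\it i)} proves the first version of the conjecture. For a network of $n$ cells without interchangeable inputs, its lift has at most $n^4+2n$ cells, while the fundamental network can have $n^n$. Part {\it ii)} extends the full conclusion of Theorem 1.1 of \cite{NRS}. It applies for instance when no interchangeable input lies on a cycle, and to every network after one has added a separate component with one cell of each colour. Part {\it iii)} disproves the second version of the conjecture, so the hypothesis in {\it ii)} cannot be omitted.

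We proceed as follows. Section \ref{secexample} introduces the eight-cell network, and Section \ref{secnetworks} recalls the general theory. In Section \ref{secunions} we study equivariant maps on disjoint unions. Part {\it i)} is proved in Section \ref{sechidden}. We generalise the fundamental network in Section \ref{secfund} and use it to prove part {\it ii)} in Section \ref{secsat}. Part {\it iii)} is proved in Section \ref{secparity}.

\section{An example}\label{secexample}
The network $\bD$ has eight cells $ijk$, with $i,j,k\in\Z_2$, and equations of motion
\begin{equation}\label{eqD}
\dot x_{ijk}=f(x_{ijk},\,x_{i+1,k,0},\,x_{i+1,k,1})\, ,
\end{equation}
in which $f:\R^3\to\R$ is symmetric in its last two arguments. Consider the partition
$$P_0=\{000,011,100,110\}\, ,\quad P_1=\{001,010,101,111\}\, .$$
Of the two interchangeable inputs of a cell $u$, one comes from a cell $u_0\in P_0$ and the other from a cell $u_1\in P_1$. Hence the space $\Syn_P$ of states that are constant on $P_0$ and on $P_1$ is invariant for every $f$.

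The symmetries of $\bD$ do not explain this. Since $\bD$ is strongly connected, all its self-fibrations are automorphisms. They therefore commute with the transposed adjacency map $\gamma(x)_{ijk}=x_{i+1,0,j}+x_{i+1,1,j}$. But if $x$ equals $0$ on $P_0$ and $1$ on $P_1$, then $\gamma(x)_{000}=0$ and $\gamma(x)_{011}=2$.

Now let $\bR$ be the network whose cells are the $32$ pairs $(u,v)$ with $u$ and $v$ in the same class. The cell $(u,v)$ feels its own state and has interchangeable inputs from $(u_0,v_0)$ and $(u_1,v_1)$. The disjoint union $\bD\sqcup\bR$ has two self-fibrations $\phi_1$ and $\phi_2$ that fix $\bD$ and send $(u,v)$ to $u$ and to $v$ respectively. A state is fixed by both if and only if $x_u=x_{(u,v)}=x_v$ for all $(u,v)\in\bR$. These states form a copy of $\Syn_P$.

Thus one synchrony has been explained, at the price of introducing the new synchronies of $\bR$. We will see in Section \ref{secparity} that every finite lift of $\bD$ leaves some synchrony unexplained.

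\section{Networks and graph fibrations}\label{secnetworks}
We work in the setting of \cite{NRS}. A {\it network} is a finite directed multigraph with coloured cells and arrows, and source and target maps $s$ and $t$. The colour of an arrow determines those of its source and target, and cells of equal colour receive equally many arrows of each colour. The arrows in $t^{-1}(v)$ are the {\it inputs} of $v$. Two inputs of a cell are {\it interchangeable} if they have the same colour. Networks need not be connected. A {\it subnetwork} is a set of cells that contains the sources of all its inputs, together with these inputs.

To each cell colour $c$ belongs a nonzero finite-dimensional real vector space $E_c$. The phase space of a network $\bK$ is $E_\bK=\prod_{v}E_{c(v)}$, where $c(v)$ is the colour of $v$. The $v$-th component of a {\it network map} $\gamma_f^\bK:E_\bK\to E_\bK$ is a smooth function $f^{c(v)}$ of the states $x_{s(a)}$, $a\in t^{-1}(v)$, that is invariant under permutations of interchangeable inputs.

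A {\it (graph) fibration} $\phi:\bK\to\bK'$ is a colour-preserving graph morphism that maps $t^{-1}(v)$ bijectively onto $t^{-1}(\phi(v))$ for every cell $v$. It induces the linear map $\phi^*:E_{\bK'}\to E_\bK$ given by $(\phi^*y)_v=y_{\phi(v)}$. We call $\bK$ a {\it lift} of $\bK'$ if there is a surjective fibration $\phi:\bK\to\bK'$. Surjectivity is not required in \cite{NRS}; it guarantees that $\phi^*$ is an embedding.

Let $P$ be a partition of the cells of $\bK$ in which equivalent cells have equal colours. Its {\it synchrony space} is $\Syn_P=\{x\in E_\bK\,|\,x_u=x_v \mbox{ if } u\sim_Pv\}$. This space is {\it robust} if every network map leaves it invariant. The partition is {\it balanced} if for all $u\sim_Pv$ there is a colour-preserving bijection $\beta:t^{-1}(u)\to t^{-1}(v)$ with $s(a)\sim_Ps(\beta(a))$ for all $a$. We use the following results of \cite{DL,GST,SGP}; see also Theorems 4.1 and 4.3 of \cite{NRS}.

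\begin{theorem}\label{known}
Every fibration $\phi:\bK\to\bK'$ satisfies $\phi^*\circ\gamma_f^{\bK'}=\gamma_f^\bK\circ\phi^*$. Moreover, $\Syn_P$ is robust if and only if $P$ is balanced, and this holds if and only if the classes of $P$ are the nonempty fibres of some fibration $\pi:\bK\to\bQ$. In that case $\Syn_P=\pi^*E_\bQ$.
\end{theorem}
The partition of a network $\bN$ by colour is balanced. The resulting quotient $\bB$ has one cell of each colour, and we call it the {\it colour graph} of $\bN$. All networks considered along with $\bN$ are understood to admit a fibration to $\bB$. An arrow colour is {\it recurrent} if it occurs on a directed cycle of $\bB$ (loops included), and {\it transient} otherwise. This agrees with the introduction: a cycle of $\bN$ projects to a closed path of $\bB$, and if a cycle of $\bB$ is lifted backwards to $\bN$ often enough, then part of the lift closes up.

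\begin{definition}
Let $\Sigma_\bK$ denote the monoid of all self-fibrations of $\bK$. A map $\gamma:E_\bK\to E_\bK$ is {\it equivariant} if $\gamma\circ\phi^*=\phi^*\circ\gamma$ for all $\phi\in\Sigma_\bK$. The network $\bK$ is {\it saturated} if every smooth equivariant map leaves every robust synchrony space of $\bK$ invariant.
\end{definition}
Our positive results need no smoothness, and they yield the following stronger property.

\begin{definition}
A map $\gamma:E_\bK\to E_\bK$ is {\it coherent} if $\gamma\times\gamma$ leaves every robust synchrony space of $\bK\sqcup\bK$ invariant.
\end{definition}
By Theorem \ref{known}, coherence means that
\begin{equation}\label{coh}
\gamma(\pi^*z)_u=\gamma(\pi'^*z)_v\quad\mbox{whenever}\quad\pi(u)=\pi'(v)\, ,
\end{equation}
for all fibrations $\pi,\pi':\bK\to\bQ$ and all $z\in E_\bQ$. Network maps are coherent, and so are compositions and linear combinations of coherent maps.

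\begin{proposition}\label{cohprop}
A coherent map is equivariant and leaves every robust synchrony space invariant.
\end{proposition}
\begin{proof}
For the first claim, take $\pi\in\Sigma_\bK$ and $\pi'={\rm Id}$ in (\ref{coh}). For the second, take $\pi=\pi'$.
\end{proof}

\section{Disjoint unions}\label{secunions}
Let $(\bK_i)_{i\in I}$ be a family of networks. We call maps $\gamma^i:E_{\bK_i}\to E_{\bK_i}$ an {\it equivariant family} if
\begin{equation}\label{family}
\phi^*\circ\gamma^j=\gamma^i\circ\phi^*\quad\mbox{for all } i,j\in I \mbox{ and all fibrations }\phi:\bK_i\to\bK_j\, .
\end{equation}
This is the semigroupoid equivariance of \cite{NRS}, with all available fibrations as symmetries. We show that it can be imposed by the self-fibrations of a single lift.

Assume that $0,1\in I$, that $\bK_0$ and $\bK_1$ are copies of $\bN$, and that fibrations $\rho_i:\bK_i\to\bN$ are given, with $\rho_0=\rho_1={\rm Id}$. Together they define a surjective fibration
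$$\rho:\bL:=\bigsqcup_{i\in I}\bK_i\to\bN\, .$$
We write $X^i\in E_{\bK_i}$ for the components of $X\in E_\bL$.

\begin{lemma}\label{split}
If $\gamma:E_\bL\to E_\bL$ is equivariant, then there is an equivariant family $(\gamma^i)_{i\in I}$ with $\gamma(X)^i=\gamma^i(X^i)$ for all $X$ and $i$.
\end{lemma}
\begin{proof}
Fix $i\in I$ and $e\in\{0,1\}$. Let $\theta\in\Sigma_\bL$ be the identity on $\bK_i$, and let it map every other $\bK_j$ into $\bK_e$ by $\rho_j$. Then
$$\gamma(X)^i=(\theta^*\gamma(X))^i=\gamma(\theta^*X)^i\, ,$$
and $\theta^*X$ depends only on $X^i$ and $X^e$. If $i\in\{0,1\}$, we choose $e=i$. Otherwise we use both values of $e$, and find that $\gamma(X)^i$ is a function of $(X^i,X^0)$ and also a function of $(X^i,X^1)$. In either case it is a function $\gamma^i$ of $X^i$ alone.

A fibration $\phi:\bK_i\to\bK_j$ extends to a self-fibration of $\bL$ that is the identity outside $\bK_i$. The $i$-th component of the equivariance condition for this self-fibration is (\ref{family}).
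\end{proof}

\section{Pair networks and hidden symmetry}\label{sechidden}
We now generalise the network $\bR$ of Section \ref{secexample}. Viewing a relation between two systems as a system in its own right is the idea behind bisimulation in computer science, see \cite{Rutten}. Folding an added part back onto the network is the device used for interior symmetry in Section 10 of \cite{NRS}.

\begin{definition}
A {\it pair network} of $\bK$ and $\bK'$ with root $(u,v)$ is a subgraph $\bR$ of the product graph $\bK\times\bK'$ with the following properties. Its cells and arrows are pairs of equal colour, and are given that colour. Both projections $p_1:\bR\to\bK$ and $p_2:\bR\to\bK'$ are fibrations. Finally, $(u,v)$ is a cell of $\bR$, and there is a path in $\bR$ from each of its cells to $(u,v)$.
\end{definition}

\begin{lemma}\label{pairs}
Let $\pi:\bK\to\bQ$ and $\pi':\bK'\to\bQ$ be fibrations with $\pi(u)=\pi'(v)$. Then there is a pair network with root $(u,v)$ on which $\pi\circ p_1=\pi'\circ p_2$.
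\end{lemma}
\begin{proof}
Consider the graph of all pairs of cells and all pairs of arrows with the same image in $\bQ$. If $(w,w')$ is such a pair of cells, then the inputs of $w$ and of $w'$ both map bijectively onto those of $\pi(w)$. So $p_1$ and $p_2$ are fibrations. Now restrict to the subnetwork of cells that have a path to $(u,v)$.
\end{proof}
Let $\bL$ be the disjoint union of two copies $\bK_0,\bK_1$ of $\bN$ and of the finitely many pair networks of $\bN$ with itself. Let $\rho:\bL\to\bN$ be the identity on the two copies and $p_1$ on each pair network. Identifying $\bN$ with $\bK_0$ turns $\rho$ into a self-fibration $\bar\rho\in\Sigma_\bL$.

\begin{theorem}\label{thmA}
Let $\bN$ be any network, with $n$ cells, and let $\rho:\bL\to\bN$ be as above.
\begin{itemize}
\item[i)] For every balanced partition $P$ of $\bN$ there is a $\phi_P\in\Sigma_\bL$ such that
$$\rho^*\Syn_P=\Fix\bar\rho^*\cap\Fix\phi_P^*\, .$$
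A synchrony space of $\bN$ is robust if and only if its image under $\rho^*$ is invariant under all equivariant maps on $E_\bL$.
\item[ii)] Every equivariant map $\gamma$ on $E_\bL$ satisfies $\gamma\circ\rho^*=\rho^*\circ\gamma^0$ for a coherent map $\gamma^0$ on $E_\bN$.
\item[iii)] If $\bN$ has no interchangeable inputs, then $\bL$ has at most $n^4+2n$ cells.
\end{itemize}
\end{theorem}
\begin{proof}
{\it i)} Call a pair network {\it compatible} if $w\sim_Pw'$ for each of its cells $(w,w')$. Let $\phi_P$ map the compatible pair networks to $\bK_0$ by $p_2$, and let it agree with $\bar\rho$ elsewhere. The fixed points of $\bar\rho^*$ are the points $\rho^*x$ with $x\in E_\bN$. Such a point is fixed by $\phi_P^*$ if and only if $x_w=x_{w'}$ for all cells $(w,w')$ of all compatible pair networks. By Theorem \ref{known} and Lemma \ref{pairs}, every pair $u\sim_Pv$ is the root of a compatible pair network. So this condition says that $x\in\Syn_P$.

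Fixed point spaces of symmetries are invariant under equivariant maps. Conversely, if $\rho^*\Syn_P$ is invariant under all equivariant maps, then it is invariant under all $\gamma_f^\bL$. Since $\rho^*$ is injective and intertwines $\gamma_f^\bN$ and $\gamma_f^\bL$, the space $\Syn_P$ is then robust.

{\it ii)} Lemma \ref{split} provides an equivariant family, and (\ref{family}) applied to the $\rho_i$ gives $\gamma\circ\rho^*=\rho^*\circ\gamma^0$. Let $\pi,\pi':\bN\to\bQ$ satisfy $\pi(u)=\pi'(v)$, and let $\bR$ be the pair network of Lemma \ref{pairs}. Applying (\ref{family}) to $p_1$ and $p_2$, we obtain
\begin{equation}\label{zigzag}
\gamma^0(\pi^*z)_u=\gamma^\bR(p_1^*\pi^*z)_{(u,v)}=\gamma^\bR(p_2^*\pi'^*z)_{(u,v)}=\gamma^0(\pi'^*z)_v\, .
\end{equation}

{\it iii)} Without interchangeable inputs there is only one way to pair off the inputs of two cells. A pair network is then determined by its root. So there are at most $n^2$ of them, each with at most $n^2$ cells.
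\end{proof}

\begin{remark}
The cells of the fundamental network of \cite{NRS} are the elements of the monoid generated by the input maps. Three maps can generate all self-maps of an $n$-element set, so the fundamental network can have $n^n$ cells.
\end{remark}

\begin{remark}
Part {\it ii)} shows that the single monoid $\Sigma_\bL$ also enforces the subnetwork and quotient relations that are encoded by two quivers in \cite{quiver}. Indeed, gluing two copies of $\bN$ along a subnetwork shows that the components of a coherent map in this subnetwork depend only on the states in it. Moreover, (\ref{coh}) shows that all surjective fibrations $\bN\to\bQ$ induce one and the same map on $E_\bQ$.
\end{remark}

\begin{remark}\label{countable}
If countable unions are allowed, then every network has a saturated lift. Take two copies of $\bN$, and one copy of every finite network that has a fibration to $\bN$. The proof of Lemma \ref{split} does not use that $I$ is finite. A balanced partition of the union restricts to one on any two summands, and a pair network of two summands is again isomorphic to a summand. So the computation (\ref{zigzag}) applies to any two synchronous cells. The rest of this paper is about achieving saturation with finitely many cells.
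\end{remark}

\section{The fundamental network of a cell}\label{secfund}
The following notion is a variant of the ``bunchy'' graphs that MacDonald \cite{Mac} studied, together with their fibre products, in connection with the road colouring problem.

\begin{definition}
A network is {\it bunched} if any two interchangeable inputs of a recurrent colour have the same source.
\end{definition}
In this section we fix a bunched network $\bN_0$ whose set $W_c$ of cells of colour $c$ is nonempty for every cell $c$ of $\bB$. A recurrent colour $j$ of arrows from colour $d$ to colour $c$ defines an input map $\sigma_j:W_c\to W_d$. It sends a cell to the common source of its inputs of colour $j$.

Let $v$ be a cell of a network $\bK$, which need not be bunched. An {\it input path} of $v$ is a sequence of arrows $p=a_1\cdots a_l$ with $t(a_1)=v$ and $t(a_{i+1})=s(a_i)$. We put $s(p)=s(a_l)$, and $s(p)=v$ for the empty path. Such a path factorises uniquely as
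$$p=r_0b_1r_1\cdots b_kr_k\, ,$$
where the $b_i$ are arrows of transient colour and the $r_i$ are possibly empty paths of recurrent colours. If $r$ has the recurrent colours $j_1,\ldots,j_m$, we write $\sigma_r=\sigma_{j_m}\circ\cdots\circ\sigma_{j_1}$. For empty $r$ this is the identity on the appropriate $W_c$. The {\it record} of $p$ is
$$[p]:=(\sigma_{r_0},b_1,\sigma_{r_1},\ldots,b_k,\sigma_{r_k},s(p))\, .$$
A transient colour cannot occur twice on a path, so there are only finitely many records. The record $[pp']$ of a concatenation depends only on $[p]$ and $[p']$.

\begin{definition}
The {\it fundamental network} $\widetilde\bK_v$ has as its cells the records $[p]$ of the input paths of $v$, coloured like $s(p)$. For each input $a$ of $s(p)$ it has an arrow $([p],a)$ from $[pa]$ to $[p]$, coloured like $a$. The record of the empty path is denoted by $o$.
\end{definition}
The assignments $[p]\mapsto s(p)$ and $([p],a)\mapsto a$ define a fibration $\ev:\widetilde\bK_v\to\bK$ with $\ev(o)=v$.

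\begin{example}
If $\bK=\bN_0$ has one cell colour and no interchangeable inputs, then all arrow colours are recurrent and $[p]=(\sigma_p,\sigma_p(v))$. So $\widetilde\bK_v$ is the fundamental network of \cite{NRS}.
\end{example}

\begin{lemma}\label{fund}\mbox{}
\begin{itemize}
\item[i)] There is a fibration $\widetilde\bK_v\to\bN_0$.
\item[ii)] Every fibration $\phi:\bK\to\bQ$ induces a surjective fibration $\widetilde\phi:\widetilde\bK_v\to\widetilde\bQ_{\phi(v)}$ with $\widetilde\phi(o)=o$ and $\ev\circ\widetilde\phi=\phi\circ\ev$.
\item[iii)] The fundamental network of a cell $w$ of $\widetilde\bK_v$ is isomorphic to $\widetilde\bK_{\ev(w)}$.
\end{itemize}
\end{lemma}
\begin{proof}
{\it i)} Choose $w_0\in W_{c(v)}$. For all cells $u$ of $\bK$ and $w\in W_{c(u)}$, choose a colour-preserving bijection $\beta_{w,u}:t^{-1}(u)\to t^{-1}(w)$. Define a map $\psi$ from input paths of $v$ to cells of $\bN_0$ by sending the empty path to $w_0$ and putting
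$$\psi(pa)=s\big(\beta_{\psi(p),t(a)}(a)\big)\, .$$
If $a$ has recurrent colour $j$, this reads $\psi(pa)=\sigma_j(\psi(p))$. Hence $\psi(pr)=\sigma_r(\psi(p))$ for paths $r$ of recurrent colours, and $\psi(p)$ can be computed from the entries of $[p]$. The required fibration is $[p]\mapsto\psi(p)$, $([p],a)\mapsto\beta_{\psi(p),t(a)}(a)$.

{\it ii)} Since $\phi$ preserves colours, $[\phi(p)]$ arises from $[p]$ by applying $\phi$ to the $b_i$ and to $s(p)$. Thus $[p]\mapsto[\phi(p)]$, $([p],a)\mapsto([\phi(p)],\phi(a))$ is a well-defined fibration, and it satisfies the two identities. It is surjective because every input path of $\phi(v)$ lifts to an input path of $v$.

{\it iii)} Write $w=[p_0]$ and apply {\it ii)} to the fibration $\ev:\widetilde\bK_v\to\bK$ at the cell $w$. It suffices to show that the resulting surjective fibration is injective on cells. Let $p=r_0b_1\cdots b_kr_k$ be an input path of $\ev(w)$, and let $\hat p$ be its lift to an input path of $w$. We must show that $[p]$ determines $[\hat p]$. The maps $\sigma_{r_i}$ are the same in both records, and $s(\hat p)=[p_0p]$ is determined by $w$ and $[p]$. The $i$-th transient arrow of $\hat p$ is $([p_0q_i],b_i)$, where $q_i=r_0b_1\cdots r_{i-1}$. It is determined by $w$ and $[p]$ as well, because $[q_i]=(\sigma_{r_0},b_1,\ldots,\sigma_{r_{i-1}},t(b_i))$.
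\end{proof}
Let $\nu(\bK)$ be the largest number of cells of any $\widetilde\bK_v$. Parts {\it ii)} and {\it iii)} immediately give:

\begin{corollary}\label{nu}
If $\bK$ is a lift of $\bQ$, then $\nu(\bQ)\leq\nu(\bK)$. Moreover, $\nu(\widetilde\bK_v)\leq\nu(\bK)$.
\end{corollary}

\section{Saturated lifts}\label{secsat}
A quotient of a lift of $\bN$ may have no fibration to $\bN$, and then it cannot be added to the lift. Lemma \ref{fund} lets us add its fundamental networks instead, and Corollary \ref{nu} shows that finitely many additions suffice.

\begin{theorem}\label{thmB}
Assume that $\bN$ has a bunched subnetwork $\bN_0$ with cells of every colour. Then $\bN$ has a finite lift $\bL$ such that a map on $E_\bL$ is equivariant if and only if it is coherent. In particular, $\bL$ is saturated.
\end{theorem}
\begin{proof}
Call a network $\bK$ {\it small} if it has a fibration to $\bN$, has at most $\nu(\bN)$ cells, and satisfies $\nu(\bK)\leq\nu(\bN)$. There are finitely many small networks up to isomorphism. Let $\bL$ be the disjoint union of two copies of $\bN$ and one copy of each small network.

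By Proposition \ref{cohprop} we only need to prove that an equivariant map $\gamma$ is coherent. Lemma \ref{split} splits $\gamma$ into an equivariant family $(\gamma^\bK)$. By (\ref{family}), we can transport $\gamma^\bK$ unambiguously to any network isomorphic to a summand $\bK$.

Let $\pi:\bL\to\bQ$ be a fibration and let $u$ be a cell in a summand $\bK$. Write $q=\pi(u)$ and $\phi=\pi|_\bK$. We claim that $\widetilde\bK_u$ and $\widetilde\bQ_q$ are small. Both have a fibration to $\bN_0\subset\bN$ by Lemma \ref{fund}. Since $\nu(\bK)\leq\nu(\bN)$, the network $\widetilde\bK_u$ satisfies the two bounds, by the definition of $\nu$ and Corollary \ref{nu}. They pass to $\widetilde\bQ_q$ because $\widetilde\phi:\widetilde\bK_u\to\widetilde\bQ_q$ is surjective.

We may therefore apply (\ref{family}) to $\ev:\widetilde\bK_u\to\bK$ and to $\widetilde\phi$. For $z\in E_\bQ$ this gives
$$\gamma(\pi^*z)_u=\gamma^\bK(\phi^*z)_u=\gamma^{\widetilde\bK_u}(\ev^*\phi^*z)_o=\gamma^{\widetilde\bK_u}(\widetilde\phi^{\,*}\ev^*z)_o=\gamma^{\widetilde\bQ_q}(\ev^*z)_o\, .$$
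The last expression depends on $\pi$ and $u$ only through $q$. This proves (\ref{coh}).
\end{proof}

\begin{example}\label{acyclic}
If no interchangeable input lies on a directed cycle, then no cell receives two arrows of one recurrent colour, and we can take $\bN_0=\bN$. This includes all networks of Theorem 1.1 of \cite{NRS}. A single lift with a monoid of symmetries suffices here, even if there are several cell colours.
\end{example}

\begin{example}
The colour graph $\bB$ is bunched. So Theorem \ref{thmB} applies to every network that contains $\bB$, for instance to any network of identical cells in which some cell receives all its inputs from itself. It also applies to $\bN\sqcup\bB$ for arbitrary $\bN$. Suppose that $\dot x=\gamma_f^\bN(x)$ has a steady state in which equally coloured cells are synchronous, as one assumes in the study of synchrony breaking. It defines a steady state $y\in E_\bB$, and $E_\bN\times\{y\}$ is invariant in $E_{\bN\sqcup\bB}$. Every such system is thus embedded in a system on a finite saturated network.
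\end{example}

\section{A parity obstruction}\label{secparity}
Let $\bB$ be any colour graph with a recurrent arrow colour $\star$, running from colour $c_1$ to colour $c_0$, such that cells of colour $c_0$ receive exactly two $\star$-arrows. We define a network $\bD_\bB$ with cells $(c,i,j,k)$ of colour $c$, where $c\in\bB$ and $i,j,k\in\Z_2$. The two $\star$-inputs of $(c_0,i,j,k)$ come from
$$(c_1,i+1,k,0)\quad\mbox{and}\quad(c_1,i+1,k,1)\, .$$
Every other arrow of $\bB$, say from $d$ to $c$, gives arrows of the same colour from $(d,i,j,k)$ to $(c,i,j,k)$. If $\bB$ is a single cell with two $\star$-loops and one other loop, then $\bD_\bB$ is the network $\bD$ of (\ref{eqD}).

\begin{theorem}\label{thmC}
Consider a finite family of networks, each with a fibration to $\bD_\bB$, and at least one with a cell of colour $c_0$. Then there is an equivariant family of smooth maps, one of which does not leave some robust synchrony space invariant. In particular, no finite lift of $\bD_\bB$ is saturated.
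\end{theorem}
We fix such a family for the proof. The idea is to measure sets of cells with a random walk. As the family is finite, all the relevant measures are multiples of one unit. Counting these units modulo $2$ gives a quantity that all fibrations preserve, but that distinguishes two synchronous cells.

\subsection*{A random walk}
Let $S$ be the strongly connected component of $\bB$ that contains $c_0$ and $c_1$. Call a cell {\it active} if its colour is in $S$, and an arrow {\it active} if both its ends are. Every active cell has an active input. We let a walker move from an active cell to the source of one of its active inputs, chosen uniformly at random. A {\it core} is a closed communicating class of this finite Markov chain, in any network of the family. Cores exist, and the walker almost surely enters one. Each core $C$ has a unique stationary distribution $\mu_C$, and its values are positive rational numbers.

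A fibration $\phi$ is bijective on the active inputs of each cell, so it maps the walk from $v$ to the walk from $\phi(v)$. Hence $\phi$ maps each core $C$ onto a core $C'$, and it pushes $\mu_C$ forward to $\mu_{C'}$.

Let $C_0$ be the set of cells of colour $c_0$ in $C$. It is nonempty because $S$ is strongly connected. For $U\subset C$ we put
$$m_C(U):=\mu_C(U\cap C_0)\, .$$
For $v\in C_0$, let $v',v''\in C$ be the sources of its two $\star$-inputs, in either order. A function $F$ on $C$ is {\it flat} if $F(s(a))=F(t(a))$ for all arrows $a$ within $C$ that are not of colour $\star$. In one step of the walk, a flat function can only change when the walker leaves a cell of $C_0$ along a $\star$-arrow. All these arrows are chosen with the same probability. Stationarity of $\mu_C$ therefore gives
\begin{equation}\label{stat}
\sum_{v\in C_0}\mu_C(v)F(v)=\sum_{v\in C_0}\mu_C(v)\,\frac{F(v')+F(v'')}{2}\quad\mbox{for all flat } F:C\to\R\, .
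\end{equation}

\begin{definition}
Let $C$ be a core. The conditions below are to hold for all $v\in C_0$.
\begin{itemize}
\item An {\it orientation} is a flat function $\omega:C\to\Z_2$ with $\omega(v')\neq\omega(v'')$.
\item A {\it switch} is a set $U\subset C$ whose indicator function $1_U$ is flat, with $1_U(v')=1_U(v'')$.
\item A {\it frame} is a triple $(\tau,\lambda,\kappa)$ of flat functions $C\to\Z_2$ such that $\kappa$ is an orientation,
$$\tau(v')=\tau(v'')=\tau(v)+1\quad\mbox{and}\quad\lambda(v')=\lambda(v'')=\kappa(v)\, .$$
\end{itemize}
\end{definition}
All three notions are preserved under pull-back by fibrations. Every core has a frame, namely the pull-back of the coordinates $(i,j,k)$ of $\bD_\bB$. The functions $\tau$ of two frames differ by a function that is constant along every arrow in $C$, and hence constant. So the two level sets of $\tau$ do not depend on the frame. We call them the {\it halves} of $C$. By (\ref{stat}) they have the same $m_C$-measure, so both meet $C_0$.

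The switches of $C$ form a Boolean algebra. It contains the halves, the set $\{\lambda=1\}$ for every frame, and the set $\{\omega\neq\bar\omega\}$ for any two orientations.

\subsection*{The index of an orientation}
The numbers $m_C(U)$, for all switches $U$ of all cores $C$ of the family, form a finite set of rationals that are not all zero. They thus generate a group $\varepsilon\Z$ with $\varepsilon>0$. We define the {\it parity} $\chi_C(U)\in\{0,1\}$ of a switch by
$$\chi_C(U)\equiv m_C(U)/\varepsilon\pmod 2\, .$$
By the choice of $\varepsilon$, some switch of some core has parity $1$. Parity is additive modulo $2$ under symmetric differences, because $m_C(U\triangle U')=m_C(U)+m_C(U')-2m_C(U\cap U')$.

\begin{lemma}\label{index}
Let $\omega$ be an orientation and $H$ a half of a core $C$. The index
$$I_C(\omega,H):=\chi_C\big(H\cap\{\omega\neq\kappa\}\big)$$
is the same for all frames $(\tau,\lambda,\kappa)$ of $C$.
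\end{lemma}
\begin{proof}
Let $(\bar\tau,\bar\lambda,\bar\kappa)$ be a second frame. By additivity, it suffices to show that $H\cap\{\kappa\neq\bar\kappa\}$ has parity $0$. Write $H'=C\setminus H$. Applying (\ref{stat}) to the indicator functions of $H\cap\{\kappa=1\}$ and $H\cap\{\bar\kappa=1\}$, we see that both sets have measure $\frac12m_C(H')$. Removing their intersection gives
$$m_C\big(H\cap\{\kappa=1,\bar\kappa=0\}\big)=m_C\big(H\cap\{\kappa=0,\bar\kappa=1\}\big)\, .$$
Next, consider the switch $U=H'\cap\{\lambda=1,\bar\lambda=0\}$. For $v\in C_0$, the cells $v'$ and $v''$ lie in $U$ precisely if $v\in H\cap\{\kappa=1,\bar\kappa=0\}$. By (\ref{stat}), this last set has measure $m_C(U)$. Hence
$$m_C\big(H\cap\{\kappa\neq\bar\kappa\}\big)=2m_C(U)\in2\varepsilon\Z\, ,$$
as required.
\end{proof}
For a cell $w$ in a half $H$ of $C$, we now define the integer
$$\eta_C(\omega,w):=I_C(\omega,H)-I_C(\omega,C\setminus H)\in\{-1,0,1\}\, .$$
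As a function of $w$ it is flat, and it changes sign along $\star$-arrows.

\begin{lemma}\label{eta}\mbox{}
\begin{itemize}
\item[i)] If a fibration $\phi$ maps the core $C$ onto the core $C'$, then $\eta_C(\omega'\circ\phi,w)=\eta_{C'}(\omega',\phi(w))$ for all $w\in C$ and all orientations $\omega'$ of $C'$.
\item[ii)] Some core $C$ has an orientation $\omega$ for which $\eta_C(\omega,\cdot)$ equals $1$ on one half and $-1$ on the other.
\end{itemize}
\end{lemma}
\begin{proof}
{\it i)} By Lemma \ref{index}, we may compute $I_C$ with the pull-back of a frame of $C'$. The claim follows because $m_C(C\cap\phi^{-1}(U))=m_{C'}(U)$ for all $U\subset C'$.

{\it ii)} Choose a core $C$ and a switch $U\subset C$ of parity $1$. Its intersection with one of the halves has parity $1$, so we may assume that $U$ lies in a half $H$. Take any frame and put $\omega=\kappa+1_U$. This is an orientation with $\{\omega\neq\kappa\}=U$. Hence $I_C(\omega,H)=1$ and $I_C(\omega,C\setminus H)=0$.
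\end{proof}

\subsection*{An equivariant map that breaks synchrony}
\begin{proof}[Proof of Theorem \ref{thmC}]
For each colour $c$, choose a vector $e_c\in E_c$ and a linear functional $\ell_c$ with $\ell_c(e_c)=1$. Let $\delta>0$ be the smallest value taken by any $\mu_C$ on a cell. Choose a smooth function $h:\R\to\R$ with $h(0)=1$ and $h(r)=0$ for $r\geq\delta/4$. We read the values of orientations as the real numbers $0$ and $1$. For a cell $w$ in a core $C$, we define the smooth function
$$G_w(x):=\sum_{\omega}\eta_C(\omega,w)\;h\Big(\sum_{u\in C}\mu_C(u)\big(\ell_{c(u)}(x_u)-\omega(u)\big)^2\Big)\, ,$$
where $\omega$ runs over the orientations of $C$. The term of $\omega$ vanishes unless
\begin{equation}\label{near}
|\ell_{c(u)}(x_u)-\omega(u)|<\tfrac12\quad\mbox{for all } u\in C\, .
\end{equation}

Let $\phi:\bK\to\bK'$ be a fibration in the family that maps $C$ onto $C'$. We claim that
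\begin{equation}\label{Gnat}
G_w(\phi^*y)=G_{\phi(w)}(y)\quad\mbox{for all } w\in C \mbox{ and } y\in E_{\bK'}\, .
\end{equation}
Indeed, for $x=\phi^*y$, condition (\ref{near}) forces $\omega$ to be constant on the fibres of $\phi|_C$. So $\omega=\omega'\circ\phi$ for a unique function $\omega'$ on $C'$. This function is an orientation, because $\phi$ is bijective on inputs. Conversely, every orientation of $C'$ pulls back to one of $C$. The terms of $\omega'\circ\phi$ and $\omega'$ on the two sides of (\ref{Gnat}) are equal, by Lemma \ref{eta} and because $\phi$ pushes $\mu_C$ forward to $\mu_{C'}$. This proves the claim.

Next, let $v$ be any active cell of a network $\bK$ in the family. Let $v=Z_0,Z_1,\ldots$ be the walk from $v$, and let $N_l$ be the number of $\star$-arrows used in its first $l$ steps. Once the walk has entered a core, $(-1)^{N_l}G_{Z_l}(x)$ no longer changes. We put
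$$\gamma^\bK(x)_v:=\mathbb{E}\Big[\lim_{l\to\infty}(-1)^{N_l}G_{Z_l}(x)\Big]\,e_{c(v)}\, ,$$
and $\gamma^\bK(x)_v:=0$ for inactive $v$. The expectation is a linear combination, with constant coefficients, of the finitely many $G_w$. So $\gamma^\bK$ is smooth. A fibration $\phi:\bK\to\bK'$ maps the walk from $v$ to the walk from $\phi(v)$ and preserves the numbers $N_l$. Together with (\ref{Gnat}), this gives $\gamma^\bK(\phi^*y)_v=\gamma^{\bK'}(y)_{\phi(v)}$. Hence the $\gamma^\bK$ form an equivariant family.

It remains to find a synchrony that is broken. Let $C\subset\bK$ and $\omega$ be as in part {\it ii)} of Lemma \ref{eta}, and let $T$ be the set of inactive cells that have a path to $C$. We define a partition $P$ of $\bK$ as follows. Two cells of $C$ are equivalent if they have the same colour and the same value of $\omega$. Two cells of $T$ are equivalent if they have the same colour. All other classes are singletons.

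This partition is balanced. The inputs of a cell of $T$ come from $T$, because a colour on a path from $S$ to $S$ belongs to $S$. For a cell $w\in C$, the inactive inputs come from $T$. The $\star$-inputs, if there are any, come from one cell of $C$ with $\omega=0$ and one with $\omega=1$. The other active inputs come from cells of $C$ with $\omega=\omega(w)$. So for equivalent cells the inputs can be matched as required.

Define $x\in\Syn_P$ by $x_w=\omega(w)e_{c(w)}$ for $w\in C$, and $x_w=0$ elsewhere. Only the orientation $\omega$ satisfies (\ref{near}) at $x$, so
$$\gamma^\bK(x)_w=\eta_C(\omega,w)\,e_{c(w)}\quad\mbox{for all } w\in C\, .$$
Both halves of $C$ meet $C_0$. Following $\star$-inputs, we find in each half a cell of colour $c_1$ with $\omega=0$. These two cells are $P$-equivalent, but $\gamma^\bK(x)$ takes the values $e_{c_1}$ and $-e_{c_1}$ on them. Thus $\gamma^\bK(x)\notin\Syn_P$.
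\end{proof}
For inputs that are interchangeable at most in pairs, we now know exactly which colour graphs guarantee a saturated lift.

\begin{corollary}\label{dichotomy}
Let $\bB$ be a colour graph in which no cell receives more than two arrows of any one recurrent colour. The following are equivalent:
\begin{itemize}
\item[i)] every network with colour graph $\bB$ has a finite saturated lift;
\item[ii)] no cell of $\bB$ receives two arrows of one recurrent colour.
\end{itemize}
\end{corollary}
\begin{proof}
If {\it ii)} holds, then every such network is bunched and Theorem \ref{thmB} applies. If not, then Theorem \ref{thmC} shows that $\bD_\bB$ violates {\it i)}.
\end{proof}

\begin{remark}
Theorems \ref{thmA} and \ref{thmB} allow any number of interchangeable inputs. Theorem \ref{thmC} needs one recurrent colour that occurs exactly twice, because we used that two orientations differ on a switch. We do not know whether Corollary \ref{dichotomy} also holds when every repeated recurrent colour occurs at least three times.
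\end{remark}

\begin{thebibliography}{99}
\bibitem{AS} F.~Antoneli and I.~Stewart, {\it Symmetry and synchrony in coupled cell networks 1: fixed-point spaces}, Internat. J. Bifur. Chaos {\bf 16} (2006), 559--577.
\bibitem{BV} P.~Boldi and S.~Vigna, {\it Fibrations of graphs}, Discrete Math. {\bf 243} (2002), 21--66.
\bibitem{DL} L.~DeVille and E.~Lerman, {\it Modular dynamical systems on networks}, J. Eur. Math. Soc. {\bf 17} (2015), 2977--3013.
\bibitem{GST} M.~Golubitsky, I.~Stewart and A.~T\"or\"ok, {\it Patterns of synchrony in coupled cell networks with multiple arrows}, SIAM J. Appl. Dyn. Syst. {\bf 4} (2005), 78--100.
\bibitem{GNR} S.~von der Gracht, E.~Nijholt and B.~Rink, {\it Homogeneous coupled cell systems with high-dimensional internal dynamics}, arXiv:2510.06740.
\bibitem{Mac} S.~MacDonald, {\it The road problem and homomorphisms of directed graphs}, arXiv:2201.12942.
\bibitem{NRS} E.~Nijholt, B.~Rink and J.~Sanders, {\it Graph fibrations and symmetries of network dynamics}, arXiv:1410.6021 (2014).
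\bibitem{NRS2} E.~Nijholt, B.~Rink and J.~Sanders, {\it Graph fibrations and symmetries of network dynamics}, J. Differential Equations {\bf 261} (2016), 4861--4896.
\bibitem{CM} E.~Nijholt, B.~Rink and J.~Sanders, {\it Center manifolds of coupled cell networks}, arXiv:1603.08888.
\bibitem{quiver} E.~Nijholt, B.~Rink and S.~Schwenker, {\it Quiver representations and dimension reduction in dynamical systems}, SIAM J. Appl. Dyn. Syst. {\bf 19} (2020), 2428--2468.
\bibitem{RS} B.~Rink and J.~Sanders, {\it Coupled cell networks and their hidden symmetries}, SIAM J. Math. Anal. {\bf 46} (2014), 1577--1609.
\bibitem{Rutten} J.~Rutten, {\it Universal coalgebra: a theory of systems}, Theoret. Comput. Sci. {\bf 249} (2000), 3--80.
\bibitem{SGP} I.~Stewart, M.~Golubitsky and M.~Pivato, {\it Symmetry groupoids and patterns of synchrony in coupled cell networks}, SIAM J. Appl. Dyn. Syst. {\bf 2} (2003), 609--646.
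\end{thebibliography}

\end{document}
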